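\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_n}
\newcommand{\Mh}{\widehat{\mathcal{M}}_n}
\newcommand{\sh}{\widehat{s}}
\newcommand{\mh}{\widehat{m}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\card}{Card}

\begin{document}
\title{Resampling penalization beyond linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resampling penalties satisfy oracle inequalities with leading constant close to one for histograms, and were conjectured to do so much more generally. We study this question for empirical risk minimizers over arbitrary convex models, and find that the answer depends on the weights. For weights that leave out $p$ of the $n$ observations, we prove a pathwise oracle inequality with leading constant close to one, without any assumption on the bias or any lower bound on the noise. It is distribution-free for classes such as monotone functions and H\"older balls. For convex subsets of well-conditioned linear spaces, it applies as soon as $p$ and $n/p$ exceed a power of $\ln n$. This range is sharp up to logarithmic factors: the bootstrap, Rademacher, half-sampling and leave-one-out penalties all fail on convex sets of regular histograms, however they are calibrated.
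\end{abstract}

\section{Introduction}

A penalized criterion selects a good predictor when its penalty is close to the gap between the true and empirical risks. Arlot \cite{A07} proposed to estimate this gap by resampling. His algorithm is defined for any contrast and any family of models, but his main theorem concerns least squares on histograms. It states that, with bootstrap, Rademacher, random hold-out or leave-one-out weights, the selected estimator has, with high probability, almost the smallest loss in the family. It assumes bounded data, a noise level bounded from below, two-sided polynomial bounds on the bias, and nearly regular partitions.

The journal version \cite{A09} weakens some of these assumptions, and conjectures that the restriction to histograms is mainly technical. Similar theorems are known for $V$-fold penalties on histograms \cite{A08} and on spaces with a strongly localized basis \cite{NS}, and in density estimation \cite{Ler,AL}. Like Li's theorem on the leave-one-out \cite{Li}, they deal with linear models. For general estimators, the classical oracle inequalities for cross-validation concern predictors trained on part of the sample \cite{VDL}. Results for the full sample usually rest on a stability assumption \cite{LM,Lei}.

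In this article, we consider models that need be neither linear nor finite-dimensional. We do not assume stability, because the resampling penalty itself bounds the distance between an empirical risk minimizer and its resampled versions. Combining this with a multiscale concentration argument, we obtain a general oracle inequality for leave-$p$-out and $V$-fold weights (Theorem~\ref{th.main}). For convex models and smooth strongly convex contrasts, its remainder terms are explicit (Theorem~\ref{th.convex}). We then show that the restrictions on the weights are needed. Weights whose variance has a positive limit fail (Theorem~\ref{th.large}), and so do weights that leave out a fixed number of points (Theorem~\ref{th.small}). Thus, on convex models, the conjecture is false for the four classical schemes and true for the intermediate ones.

\section{The general algorithm}\label{sec.gen}

Let $(X_i,Y_i)_{1\le i\le n}$ be i.i.d.\ with law $P$ on $\mathcal X\times\mathcal Y$, and let $P_n$ be their empirical distribution. Given a contrast $\gamma$ and a measure $\nu$, we write $\nu\gamma(t)=\int\gamma(t,\cdot)\,d\nu$. The excess loss of a real-valued predictor $t$ is $\ell(s,t)=P\gamma(t)-P\gamma(s)$, where $s$ minimizes $P\gamma$. We write $\|\cdot\|$ and $\|\cdot\|_n$ for the $L^2$ norms under $P$ and $P_n$, and $|\cdot|$ for the Euclidean norm.

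We are given a finite family of models $(S_m)_{m\in\M}$. For each finitely supported $\nu$, we assume that $\nu\gamma$ has a minimizer $\sh_m(\nu)$ over $S_m$. Ties are broken by any rule that depends only on $\nu$, and the usual measurability conditions are assumed. We put
\[
\sh_m=\sh_m(P_n),\qquad \ell_m=\ell(s,\sh_m),\qquad x_n=\ln\big(n^3\card\M\big).
\]
A weight vector $W\in[0,\infty)^n$ is independent of the data and satisfies $\E W_i=1$ for all $i$. It defines $P_n^W=n^{-1}\sum_iW_i\delta_{(X_i,Y_i)}$ and $\sh_m^W=\sh_m(P_n^W)$. The symbol $\E_W$ denotes expectation with respect to $W$ only.

\begin{algorithm}[Resampling penalization \cite{A07}]\label{algo}\
\begin{enumerate}
\item Fix the law of $W$ and a constant $C\ge0$. The reference value of $C$ is $C_W=\big(n^{-1}\sum_i\E(W_i-1)^2\big)^{-1}$.
\item Compute $\pen_0(m)=\E_W\big[(P_n-P_n^W)\gamma(\sh_m^W)\big]$ for each $m$.
\item Return a minimizer $\mh$ of $\crit(m)=P_n\gamma(\sh_m)+\pen(m)$, where $\pen=C\pen_0$.
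\end{enumerate}
\end{algorithm}

We make the following assumptions, for all $t,u$ in $\{s\}\cup\bigcup_mS_m$.
\begin{enumerate}
\item[\bf(Ab)] Bounded predictors: $\|t\|_\infty\le A$.
\item[\bf(Al)] Lipschitz contrast: $|\gamma(t,(x,y))-\gamma(u,(x,y))|\le G|t(x)-u(x)|$.
\item[\bf(Aq)] Quadratic loss: for some $\mu,\beta>0$, $\ell(s,t)\ge\mu\|t-s\|^2$ and
\[\big|\sqrt{\ell(s,t)}-\sqrt{\ell(s,u)}\big|\le\beta\|t-u\|.\]
\end{enumerate}
For least squares with $\mathcal Y=[-A,A]$, (Ab) implies the other two, with $G=4A$ and $\mu=\beta=1$. In Sects.~\ref{sec.gen}--\ref{sec.cv}, the letter $L$ denotes a constant that depends only on the constants in the assumptions, and may change from line to line.

Two random quantities appear in our bounds:
\begin{align*}
w_m&=P_n\gamma(s)-P_n\gamma(\sh_m),\\
r_m&=\sup_{t\in S_m}\Big\{\|t-\sh_m\|^2-\frac2\mu\big(P_n\gamma(t)-P_n\gamma(\sh_m)\big)\Big\}\ \ge0 .
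\end{align*}
The first measures overfitting. The second measures how far $P_n\gamma$ is from growing quadratically around its minimizer. Up to a term that does not depend on $m$, the ideal penalty is
\[
\Delta_m=(P-P_n)\big(\gamma(\sh_m)-\gamma(s)\big)=\ell_m+w_m .
\]

\begin{lemma}\label{le.stab}
For any weights and any model,
\[
0\le\E_W\big[P_n\gamma(\sh_m^W)-P_n\gamma(\sh_m)\big]\le\pen_0(m),\qquad
\E_W\|\sh_m^W-\sh_m\|^2\le\frac2\mu\pen_0(m)+r_m .
\]
\end{lemma}
\begin{proof}
The first inequality holds because $\sh_m$ minimizes $P_n\gamma$. The second holds because $\E_WP_n^W\gamma(\sh_m^W)\le\E_WP_n^W\gamma(\sh_m)=P_n\gamma(\sh_m)$. The third then follows from the definition of $r_m$.
\end{proof}

\subsection*{Leave-$p$-out weights}

Split $\{1,\dots,n\}$ into $V$ blocks of equal size. Choose a fixed number of blocks uniformly at random, let $B$ be their union, and let $p=\card B<n$. We call $W_i=\frac n{n-p}\mathbf 1_{i\notin B}$ \emph{leave-$p$-out weights}. Taking $V=n$ gives the random hold-out weights of \cite{A07}, and choosing a single block gives the $V$-fold weights.

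Write $P_B$ for the empirical distribution of the observations indexed by $B$. We have $C_W=(n-p)/p$ and $P_n-P_n^W=\frac p{n-p}(P_B-P_n)$. The reference penalty is therefore
\begin{equation}\label{eq.pi}
\pi_m:=C_W\pen_0(m)=\E_W\big[(P_B-P_n)\gamma(\sh_m^W)\big]\ge0 .
\end{equation}

The next lemma is a self-normalized form of Hoeffding's device of averaging over dependent splits.

\begin{lemma}\label{le.avg}
Let $\omega$ be independent of the data and take finitely many values. For each value, let $B_\omega$ be a set of $k$ indices, and let $f_\omega$ be a bounded function that depends only on the data outside $B_\omega$. For every $x\ge1$, with probability at least $1-e^{-x}$,
\[
\big|\E_\omega(P_{B_\omega}-P)f_\omega\big|\le c\Big(\frac xk\E_\omega Pf_\omega^2+\frac{x^2}{k^2}\E_\omega\|f_\omega\|_\infty^2\Big)^{1/2},
\]
where $c$ is a numerical constant.
\end{lemma}
\begin{proof}
Put $\sigma_\omega^2=\frac xkPf_\omega^2+\frac{x^2}{k^2}\|f_\omega\|_\infty^2$ and $U_\omega=(P_{B_\omega}-P)f_\omega/\sigma_\omega$, with $0/0=0$. Fix $\omega$ and condition on the data outside $B_\omega$. By Bernstein's inequality, for every $y>0$, $|U_\omega|\le\sqrt{2y/x}+y/x$ with probability at least $1-2e^{-y}$. Hence the $L^{2x}$ norm of $U_\omega$ is at most a numerical constant $c'$. By Minkowski's inequality, the $L^x$ norm of $\E_\omega U_\omega^2$ is at most $c'^2$. Markov's inequality gives $\E_\omega U_\omega^2\le ec'^2$ with probability at least $1-e^{-x}$. We conclude with $|\E_\omega\sigma_\omega U_\omega|^2\le\E_\omega\sigma_\omega^2\,\E_\omega U_\omega^2$.
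\end{proof}

\section{The convex case}

We now bound $r_m$ and $w_m$ under (Ab) and the following assumption.
\begin{enumerate}
\item[\bf(Ac)] The models are convex, and $\gamma(t,(x,y))=\phi(t(x),y)$. On $[-A,A]$, the derivatives of $\phi$ in its first argument satisfy $|\phi'|\le G$ and $0<2\mu\le\phi''\le2\mu'$. Moreover, $\xi=-\phi'(s(X),Y)$ satisfies $\E[\xi\mid X]=0$.
\end{enumerate}
This covers least squares with bounded, heteroscedastic responses, and logistic regression with bounded log-odds.

Assumption (Ac) implies (Al) and (Aq). Indeed, the function $g_x(v)=\E[\phi(v,Y)-\phi(s(x),Y)\mid X=x]$ satisfies $g_x(v)\ge\mu(v-s(x))^2$ and $|g_x'(v)|\le2\mu'|v-s(x)|$. So $\sqrt{g_x}$ is Lipschitz with constant $\beta=\mu'/\sqrt\mu$, and (Aq) follows by integrating in $x$.

By first-order optimality, $P_n\gamma(t)-P_n\gamma(\sh_m)\ge\mu\|t-\sh_m\|_n^2$ on $S_m$. Together with a Taylor expansion at $s$, this gives
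\begin{equation}\label{eq.rw}
r_m\le\sup_{f\in S_m-S_m}\big\{\|f\|^2-2\|f\|_n^2\big\},\qquad
w_m\le\sup_{f\in S_m-s}\big\{P_n(\xi f)-\mu\|f\|_n^2\big\}.
\end{equation}
The first supremum is a lower isometry remainder. It has been used to study almost-minimizers in \cite{KPR}; see also \cite{CR}. The second is the offset complexity of \cite{LRS}. We bound them by standard arguments, in two settings.
\begin{enumerate}
\item[\bf(Ae)] Uniform entropy: there are $\alpha\in(0,1)$ and $Q\ge1$ such that, for every $u>0$ and every finitely supported probability $\nu$, each $S_m$ has a $u$-net in $L^2(\nu)$ with at most $\exp(Qu^{-2\alpha})$ points.
\item[\bf(Ar)] Regular span: each $S_m$ lies in a finite-dimensional vector space $E_m$ on which $\|f\|_\infty^2\le K\|f\|^2$, where $1\le K\le n/(8x_n)$.
\end{enumerate}
The constant $L$ may depend on $\alpha$, but never on $Q$ or $K$. Assumption (Ae) does not involve $P$. It holds for bounded monotone functions and total variation balls on the line ($\alpha=1/2$), for H\"older balls of smoothness larger than $d/2$ on $[0,1]^d$, and for convex hulls of bounded VC classes \cite[Sects.~2.6--2.7]{VW}. Assumption (Ar) holds for any set of histograms whose bins have probability at least $1/K$.

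\begin{proposition}\label{pr.rw}
Assume (Ab) and (Ac). With probability at least $1-3n^{-2}$, for all $m$:
\begin{enumerate}
\item under (Ae), $r_m\le L(Q\ln^3n+x_n)/n$ and $w_m\le L\big((Q/n)^{1/(1+\alpha)}+x_n/n\big)$;
\item under (Ar), $r_m=0$ and $w_m\le L(K+x_n)/n$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work with one model and $x=x_n$, and finish with a union bound.

1. Let $\mathcal F$ be a class of functions bounded by $2A$, and let $\mathcal R_n$ be its Rademacher complexity, maximized over all designs of size $n$. Theorem~1 of \cite{SST}, applied to the loss $v\mapsto v^2$, gives with probability at least $1-e^{-x}$
\[
\forall f\in\mathcal F,\qquad\|f\|^2\le2\|f\|_n^2+L\big(\mathcal R_n^2\ln^3n+x/n\big).
\]
For $\mathcal F=S_m-S_m$, Dudley's entropy bound gives $\mathcal R_n\le L\sqrt{Q/n}$. This bounds $r_m$.

For $w_m$, condition on the design. The $\xi_i$ are then independent, centered and bounded by $G$. Let $u^2=(Q/n)^{1/(1+\alpha)}$, and let $t'$ be a nearest point to $t$ in a minimal $u$-net of $S_m$ for $\|\cdot\|_n$. Then
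\[
P_n(\xi(t-s))-\mu\|t-s\|_n^2\le\Big[P_n(\xi(t'-s))-\frac\mu2\|t'-s\|_n^2\Big]+P_n(\xi(t-t'))+\mu u^2 .
\]
By Hoeffding's inequality and a union bound over the net, the bracket is at most $L(Qu^{-2\alpha}+x)/n$. By the tail form of Dudley's bound, the next term is at most $Ln^{-1/2}(\sqrt Q\,u^{1-\alpha}+u\sqrt x)$. Each bound holds for all $t$ with probability at least $1-e^{-x}$, and each is at most $L(u^2+x/n)$.

2. An orthonormal basis $(\varphi_j)$ of $E_m$ satisfies $\sum_j\varphi_j^2\le K$, so $\dim E_m\le K$. By the matrix Chernoff inequality \cite[Theorem~1.1]{Tr}, the smallest eigenvalue of $(P_n\varphi_j\varphi_l)_{j,l}$ is at least $1/2$, except with probability $Ke^{-n/(8K)}\le ne^{-x}$. On this event, $r_m=0$. Next, $4\mu w_m$ is at most the supremum of $(P_n(\xi f))^2$ over the $\|\cdot\|_n$-unit sphere of $E_m+\R s$. This sphere has a $1/2$-net with at most $5^{K+1}$ points, and Hoeffding's inequality concludes.
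\end{proof}

\section{Main results}

Our first theorem requires no convexity and no structure on the models. Let $K_m\in[0,\infty]$ be the supremum of $\|f\|_\infty^2/\|f\|^2$ over $f\in S_m-S_m$, with $0/0=0$. For $\theta,\delta>0$, define
\[
R_m=\frac{r_m}\delta+\frac{x_n\ln^2(n/p)}{\theta n}+\frac{x_n}p\,\chi_m,
\qquad
\chi_m=\begin{cases}\min\{1,\ x_nK_m/(\theta n)\}&\text{if }r_m=0,\\1&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{th.main}
Assume (Ab), (Al) and (Aq), and use leave-$p$-out weights. There are constants $c_0\in(0,1/8]$ and $L$, and an event of probability at least $1-n^{-2}$, on which the following holds for all $0<\theta\le\delta\le1/10$ such that $p/n\le c_0\theta\delta$. For every $m\in\M$,
\begin{equation}\label{eq.dev}
|\pi_m-\Delta_m|\le\delta\ell_m+\theta\pi_m+LR_m .
\end{equation}
Moreover, let $\pen$ be any penalty with $|\pen(m)-\pi_m|\le\theta\pi_m$ for all $m$, and let $\mh$ minimize $\crit$ over a possibly data-dependent set $\Mh\subset\M$. Then
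\begin{equation}\label{eq.oracle}
(1-5\delta)\,\ell_{\mh}\le\inf_{m\in\Mh}\big\{(1+5\delta)\ell_m+3\theta w_m+LR_m\big\}+3\theta w_{\mh}+LR_{\mh}.
\end{equation}
The term $3\theta w_{\mh}$ can be removed when $C=(1+\theta)C_W$.
\end{theorem}

The proof compares the penalty with those obtained by leaving out $2p,4p,\dots$ points. The idea of a dyadic decomposition comes from the analysis of uniformly stable algorithms \cite{FV,BKZ}. Here the stability is random, holds only on average, and is controlled by the quantity that we want to estimate.

\begin{proof}
Fix $m$, drop it from the notation, and write $x=x_n$. Put the $V$ blocks in a uniformly random order, and let $\E_W$ denote expectation over this order. For a multiple $k$ of $n/V$, let $B_k$ be the union of the first $kV/n$ blocks, and let $\sh_{(k)}$ be the estimator trained outside $B_k$. With $h(t)=\gamma(t)-\gamma(s)$, define
\begin{gather*}
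\pi_{(k)}=\E_W(P_{B_k}-P_n)\gamma(\sh_{(k)}),\qquad v_k=\E_W\|\sh_{(k)}-\sh\|^2,\\
T_k=\E_W(P_{B_k}-P)h(\sh_{(k)}).
\end{gather*}
Thus $\pi_{(p)}=\pi$. For $k\le n/2$, Lemma~\ref{le.stab} and \eqref{eq.pi} give
\begin{equation}\label{eq.v}
0\le\E_W\big[P_n\gamma(\sh_{(k)})-P_n\gamma(\sh)\big]\le\frac{2k}n\pi_{(k)},\qquad v_k\le\frac{4k}{\mu n}\pi_{(k)}+r .
\end{equation}

\emph{Step 1: bias.} Since $\E_WP_{B_k}=P_n$, we may replace $\gamma$ by $h$ in $\pi_{(k)}$. Hence
\[
\pi_{(k)}-\Delta=T_k+\E_W\big[\ell(s,\sh_{(k)})-\ell\big]-\E_W\big[P_n\gamma(\sh_{(k)})-P_n\gamma(\sh)\big].
\]
By (Aq), for every $a\in(0,1]$, the middle term is at most $2\beta\sqrt{\ell v_k}+\beta^2v_k\le a\ell+2\beta^2v_k/a$ in absolute value. With $L_1=2+2\beta^2+8\beta^2/\mu$, we obtain
\begin{equation}\label{eq.bias}
|\pi_{(k)}-\Delta|\le|T_k|+a\ell+\frac{L_1}a\Big(\frac kn\pi_{(k)}+r\Big).
\end{equation}

\emph{Step 2: fluctuations.} Set $c_0=1/(4L_1)$. We may assume $p\le c_0n$. Let $\mathcal K$ be the set of integers $2^jp\le c_0n$, $j\ge0$. It has at most $2\ln(n/p)$ elements, and its largest element $k^*$ exceeds $c_0n/2$. Put
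\[
H=\ell+\max_{k\in\mathcal K}\pi_{(k)},\qquad T=\max_{k\in\mathcal K}|T_k| .
\]
Let $k,2k\in\mathcal K$. Given $B_{2k}$, the measure $P_{B_k}$ has expectation $P_{B_{2k}}$. Therefore
\[
T_k-T_{2k}=\E_W(P_{B_k}-P)\big(\gamma(\sh_{(k)})-\gamma(\sh_{(2k)})\big).
\]
Both estimators depend only on the data outside $B_k$, so Lemma~\ref{le.avg} applies. It also applies to $T_{k^*}$. This makes at most $n\card\M$ applications over all models. They hold together with probability at least $1-n^{-2}$, on an event that does not depend on $\theta$ or $\delta$.

By \eqref{eq.v}, $\E_W\|\sh_{(k)}-\sh_{(2k)}\|^2\le2v_k+2v_{2k}\le L(kH/n+r)$. Using (Al) and (Ab), we get
\[
|T_k-T_{2k}|\le L\Big(\sqrt{\frac{xH}n}+\sqrt{\frac{xr}k}+\frac xk\Big).
\]
When $r=0$, we also have $\E_W\|\sh_{(k)}-\sh_{(2k)}\|_\infty^2\le LK_mkH/n$. The term $x/k$ may then be replaced by $x\sqrt{K_mH/(nk)}$. At the last scale, $\E_W\|\sh_{(k^*)}-s\|^2\le2v_{k^*}+2\ell/\mu\le L(H+r)$, so
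\[
|T_{k^*}|\le L\Big(\sqrt{\frac{x(H+r)}n}+\frac xn\Big).
\]
We sum over the scales. The terms in $1/k$ and $1/\sqrt k$ form geometric series, and $\sqrt{xr/p}\le r+x/p$. Hence
\[
T\le L\Big(\ln(n/p)\sqrt{\frac{xH}n}+\frac xn+r+\frac xp\Big),
\]
where $x/p$ may be replaced by $x\sqrt{K_mH/(np)}$ when $r=0$. In all cases, the inequality between arithmetic and geometric means gives
\begin{equation}\label{eq.T}
T\le\theta H/16+LR .
\end{equation}

\emph{Step 3: comparison of the scales.} Take $a=1$ in \eqref{eq.bias}. Since $L_1k/n\le1/4$ on $\mathcal K$,
\[
\tfrac34\pi_{(k)}\le\Delta+T+\ell+L_1r\quad(k\in\mathcal K),\qquad\Delta\le\tfrac54\pi+T+\ell+L_1r .
\]
It follows that $H\le4(\pi+\ell+T+L_1r)$. Together with \eqref{eq.T}, this gives $H\le\frac{16}3(\pi+\ell)+LR$, and then $T\le\frac\theta3(\pi+\ell)+LR$. Now take $k=p$ and $a=\delta/2$ in \eqref{eq.bias}. Since $2L_1p/(\delta n)\le\theta/2$ and $\theta\le\delta$, we obtain \eqref{eq.dev}.

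\emph{Step 4: oracle inequality.} By \eqref{eq.dev}, $(1-\theta)\pi\le\ell+w+\delta\ell+LR$, so that $2\theta\pi\le4\delta\ell+3\theta w+LR$. We have $\crit(m)-P_n\gamma(s)=\ell_m+\pen(m)-\Delta_m$. Hence, for all $m$,
\[
|\crit(m)-P_n\gamma(s)-\ell_m|\le\delta\ell_m+2\theta\pi_m+LR_m\le5\delta\ell_m+3\theta w_m+LR_m .
\]
Comparing $\crit(\mh)$ with $\crit(m)$ proves \eqref{eq.oracle}. If $\pen=(1+\theta)\pi$, then \eqref{eq.dev} gives directly $\crit(\mh)-P_n\gamma(s)\ge(1-\delta)\ell_{\mh}-LR_{\mh}$, which proves the last claim.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item Suppose that upper bounds $\bar R_m\ge R_m$ are known, for instance from Proposition~\ref{pr.rw} with a constant $Q$ depending on $m$. With the penalty $(1+\theta)\pi_m+L\bar R_m$, Step~4 gives \eqref{eq.oracle} with $\bar R_m$ in place of $R_m$, and with no term depending on $\mh$ on the right.
\item Some term like $r_m$ is necessary. Take least squares, $X$ uniform on $[0,1]$, $Y=0$, and the model of all functions bounded by $1$. Let $\sh_m(\nu)$ vanish at the design points of $\nu$. Elsewhere, let it equal $1$ if $\nu$ has $n$ atoms, and $0$ otherwise. Then $w_m=\pen_0(m)=\crit(m)=0$ while $\ell_m=1$. This model is preferred to any nonzero constant predictor, however small.
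\end{enumerate}
\end{remark}

For convex models, all the remainder terms can be made explicit.

\begin{theorem}\label{th.convex}
Assume (Ab) and (Ac), and use leave-$p$-out weights. Take $C=C_W$ or, more generally, any penalty between $\pi_m$ and $\frac n{n-p}\pi_m$. With probability at least $1-4n^{-2}$, the following holds for all $\delta\le1/25$ such that $\delta\ge\sqrt{p/(c_0n)}$.
\begin{enumerate}
\item Under (Ae),
\[
\ell_{\mh}\le(1+L\delta)\inf_{m\in\M}\ell_m+\frac L\delta\Big[\frac pn\Big(\frac Qn\Big)^{\frac1{1+\alpha}}+\frac{Q\ln^3n}n+\frac{x_n\ln^2n}p\Big].
\]
\item Under (Ar), if moreover $\delta\ge x_n/\sqrt p$,
\[
\ell_{\mh}\le(1+L\delta)\inf_{m\in\M}\ell_m+\frac Ln\Big[\delta K+\frac{x_n\ln^2n}\delta\Big].
\]
\item Consider least squares with $\mathcal Y=[-A,A]$, and histograms bounded by $A$ on arbitrary finite partitions. Select $\mh$ in the set $\Mh$ of models whose bins all contain at least $10x_n$ observations. Then
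\[
\ell_{\mh}\le(1+L\delta)\inf_{m\in\Mh}\ell_m+Lx_n/p .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We apply \eqref{eq.oracle} with $\theta=p/(c_0\delta n)$ in case~1, and with $\theta=\delta$ in cases 2 and~3. Each time, $p/(n-p)\le\theta\le\delta$ and $p/n\le c_0\theta\delta$. Cases 1 and 2 follow from Proposition~\ref{pr.rw}. In case~2 we use $K_m\le K$ and $x_n^2K/(\delta pn)\le\delta K/n$.

In case 3, only partitions with at most $n$ bins matter. Let $p_\lambda$ and $\widehat p_\lambda$ be the true and empirical probabilities of a bin. By Bernstein's inequality, with probability at least $1-2n^{-2}$, all these bins satisfy $|\widehat p_\lambda-p_\lambda|\le p_\lambda/4+7x_n/(3n)$. For $m\in\Mh$, this gives $1/2\le\widehat p_\lambda/p_\lambda\le2$, and hence $r_m=0$.

Let $s_m$ be the projection of $s$ on $S_m$. The function $\gamma(s_m)-\gamma(s)$ is bounded by $L$, has mean $\ell(s,s_m)$, and has variance at most $L\ell(s,s_m)$. By Bernstein's inequality, $P_n\gamma(s)-P_n\gamma(s_m)\le Lx_n/n$ for all $m$, with probability at least $1-n^{-2}$. Thus, for $m\in\Mh$,
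\[
w_m\le\|\sh_m-s_m\|_n^2+Lx_n/n\le2\ell_m+Lx_n/n .
\]
Finally, $R_m\le Lx_n/p$, because $\delta\ge\sqrt{p/n}$ and $\sqrt{p/n}\,\ln^2(n/p)$ is bounded.
\end{proof}

Since losses are bounded, these inequalities also hold in expectation, with an extra term $Ln^{-2}$. We now discuss them for families of polynomial size, so that $x_n=O(\ln n)$.

Case 1 holds for every design distribution, and without any lower bound on the noise or on the bias. For bounded $Q$, the choice $p\asymp n^{(2+\alpha)/(2+2\alpha)}$ gives a remainder of order $\delta^{-1}n^{-(2+\alpha)/(2+2\alpha)}\ln^3n$. This is polynomially smaller than the usual estimation rate $n^{-1/(1+\alpha)}$ of such classes. For monotone functions and total variation balls, the exponents are $5/6$ and $2/3$. The single choice $V\asymp\ln n$ already makes the remainder $o(n^{-1/(1+\alpha)})$ for every $\alpha$, with $\delta\to0$.

In case 2, suppose that the oracle loss is of order $K/n$, as it is for histograms when the variance is not negligible, and that $K\gg\ln^3n$. Then $\ell_{\mh}/\inf_m\ell_m\to1$ as soon as $\ln^2n\ll p\ll n$. If moreover $K\le\sqrt n$, the choices $p\asymp x_n\sqrt n$ and $\delta=\sqrt{x_n/K}\,\ln n$ give
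\[
\ell_{\mh}-\inf_m\ell_m=O\big(\sqrt K\,\ln^{3/2}(n)/n\big).
\]
No selection rule can improve on this, except for the logarithm. Indeed, take the two constant predictors $\pm\sqrt{K/n}$, and $Y\in\{-1,1\}$ with mean $\pm1/(2\sqrt n)$. For one of the two signs, any rule errs with probability bounded away from zero, and an error costs $2\sqrt K/n$.

Case 3 is the setting of \cite[Theorem~1]{A07}, with the oracle taken among the retained models. For our weights, the assumptions made there on the noise, the bias, the partitions and the richness of the family are replaced by the explicit remainder $x_n/p$.

\section{Links with cross-validation}\label{sec.cv}

The classical cross-validation criterion is $\E_WP_B\gamma(\sh_m^W)$. Algorithm~\ref{algo} with $C=C_W$ is its bias-corrected version \cite{Bur,A08}. By \eqref{eq.pi}, the classical criterion equals $P_n\gamma(\sh_m)+\pen_{\rm CV}(m)$, where
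\[
\pen_{\rm CV}(m)=\pi_m+\E_W\big[P_n\gamma(\sh_m^W)-P_n\gamma(\sh_m)\big].
\]
Lemma~\ref{le.stab} then gives $\pi_m\le\pen_{\rm CV}(m)\le\frac n{n-p}\pi_m$, for any model. Theorems \ref{th.main} and~\ref{th.convex} therefore apply to $V$-fold and leave-$p$-out cross-validation. Both the selected estimator and the oracle are trained on the whole sample.

\section{Counterexamples}

One would like Theorem~\ref{th.convex} to hold for all the weights of \cite{A07}. We show that it does not, even in its most regular setting. In this section the contrast is least squares, $X$ is uniform on $[0,1]$, and $Y\in\{-1,1\}$. We write $E_D$ for the space of histograms on $D$ bins $I_1,\dots,I_D$ of equal length. Subsets of $E_D$ satisfy (Ar) with $K=D$ whenever $D\le n/(8x_n)$.

\subsection*{Weights with non-vanishing variance}

Assume that, for some $\tau>1$,
\begin{equation}\label{eq.tau}
\frac1n\sum_i\E W_i^2\to\tau^2,\qquad\text{and}\qquad\frac1n\sum_iW_i\to1,\quad\frac1n\sum_iW_i^2\to\tau^2\quad\text{in probability.}
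\end{equation}
The bootstrap, Rademacher and half-sampling weights have $\tau^2=2$. Leave-$p$-out weights with $p/n\to\varepsilon\in(0,1)$ have $\tau^2=1/(1-\varepsilon)$. Such weights multiply the noise level by $\tau$, which changes the degrees of freedom of a nonlinear estimator. This effect is known for the parametric bootstrap \cite{Bre,OLT}. We show that no choice of $C$ can compensate for it.

\begin{theorem}\label{th.large}
Assume \eqref{eq.tau}, and let $Y$ be a uniform sign independent of $X$. For any $\kappa\in(1,2\tau-1)$ and $N\ge2\kappa$, there are three convex sets of regular histograms, bounded by $1$ for large $n$ and with $O(n^{1/4})$ bins, such that with probability tending to one:
\begin{enumerate}
\item $\inf_m\ell_m=(1+o(1))n^{-3/4}$;
\item for all $C\ge0$ simultaneously, $\ell_{\mh}\ge(\kappa-o(1))\inf_m\ell_m$;
\item for $C=C_W$, $\ell_{\mh}\ge(N-o(1))\inf_m\ell_m$.
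\end{enumerate}
\end{theorem}
\begin{proof}
Here $s=0$. We first study the ball $S(D,\varrho)=\{t\in E_D:\|t\|\le\varrho\sqrt{D/n}\}$, for fixed $\varrho$ and $D\asymp n^{1/4}$. Write $t=Da_\lambda/\sqrt n$ on $I_\lambda$, so that $\|t\|^2=|a|^2D/n$ and the constraint is $|a|\le\varrho$. Put
\[
g_\lambda^W=\frac Dn\sum_{X_i\in I_\lambda}W_i,\qquad z_\lambda^W=\frac1{\sqrt n}\sum_{X_i\in I_\lambda}W_iY_i,
\]
and omit the superscript when all weights equal $1$. Then
\[
\frac nDP_n^W\big(\gamma(t)-\gamma(0)\big)=\sum_\lambda g_\lambda^Wa_\lambda^2-2\langle z^W,a\rangle .
\]
Let $W'$ be either $W$ or $(1,\dots,1)$. Given $W$, the variable $\langle z^W,z^{W'}\rangle$ has mean $n^{-1}\sum_iW_iW_i'$ and variance at most $2D^{-1}n^{-2}|W|^2|W'|^2$. Also, each $g_\lambda^W$ has conditional mean $n^{-1}\sum_iW_i$, and their conditional variances sum to at most $D^2n^{-2}|W|^2$. The same bounds hold for unit weights. Hence, in probability,
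\[
|z|^2\to1,\quad\langle z,z^W\rangle\to1,\quad|z^W|^2\to\tau^2,\quad\max_\lambda\big(|g_\lambda-1|+|g^W_\lambda-1|\big)\to0 .
\]
By strong convexity, the coefficients of $\sh^W$ are $a^W=\min(1,\varrho/\tau)z^W+o_P(1)$ in Euclidean norm, and those of $\sh$ are $\bar\varrho z+o_P(1)$, where $\bar\varrho=\min(1,\varrho)$.

The quantity $(n/D)\pen_0$ is the $\E_W$-expectation of
\[
\sum_\lambda(g_\lambda-g_\lambda^W)(a_\lambda^W)^2+2\langle z^W-z,a^W\rangle .
\]
This variable is bounded in $L^2$, by the moment bounds above and $|a^W|\le\varrho$. It converges in probability to a constant, hence also in $L^1$. So, in probability,
\begin{gather*}
\frac nD\,\ell(s,\sh)\to\bar\varrho^2,\qquad\frac nD\big(P_n\gamma(\sh)-1\big)\to\bar\varrho^2-2\bar\varrho,\\
\frac nD\pen_0\to2(\tau^2-1)\min(1,\varrho/\tau).
\end{gather*}

Now let $D=\lceil n^{1/4}\rceil$, and choose $\varrho\in(0,1)$ such that $2\tau(1-\varrho)-1>\kappa$. Put $c=C(\tau^2-1)$. Our three models are listed below, with the limits of their losses and criteria in units of $D/n$.
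\[
\begin{array}{lcc}
\text{model}&\ell_m&\crit(m)-1\\\hline
S_0=S(D,\tau)&1&2c-1\\
S_1=\{\text{the constant }\sqrt{\kappa D/n}\}&\kappa&\kappa\\
S_2=S(\lceil ND/\varrho^2\rceil,\varrho)&N&N-2N(1-c/\tau)/\varrho
\end{array}
\]
The convergence is uniform for $c$ in bounded sets. If $c\le\tau(1-\varrho)$, the limit criterion of $S_2$ is at most $-N<-2$, so $S_2$ is selected. If $c=\tau(1-\varrho)$, then $S_1$ beats $S_0$. It still does for larger $c$, since $\crit$ is nondecreasing in $c$ for $S_0$ and constant for $S_1$. Thus $S_0$ is never selected. Finally, $C=C_W$ gives $c\to1<\tau(1-\varrho)$.
\end{proof}

\subsection*{Leaving out a fixed number of points}

At the other end of the range, the leave-one-out fails for a different reason. The sample can be a word of an error-correcting code built into the model, so that deleting a point changes nothing. Codes were used to defeat leave-one-out bounds in classification in \cite{ACSZ}. The difficulty here is to make least squares over a convex set perform the decoding.

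\begin{theorem}\label{th.small}
Fix $p\ge1$, and let $D=\lceil n^{1/4}\rceil$. For each large $n$, there are a law $P$ and a family of convex subsets of $E_D$, bounded by $1$ and of cardinality polynomial in $n$, with the following property. For leave-$p$-out weights, with probability tending to one and for all $C\ge0$ simultaneously,
\[
\inf_m\ell_m=\frac D{n\ln^5n}\qquad\text{and}\qquad\ell_{\mh}\ge\frac{\ln n}8\,\inf_m\ell_m .
\]
The same holds for leave-$p$-out cross-validation.
\end{theorem}
\begin{proof}
Let $b^2=D/(n\ln^5n)$. Let $s$ equal $b$ on the left half of each bin and $-b$ on the right half. Then $Y$ is a uniform sign independent of the bin of $X$. Identifying $E_D$ with $\R^D$, we have $\ell(s,t)=b^2+|t|^2/D$ on $E_D$.

\emph{The models.} An integer vector $u$ with $|u|\le8p$ has $\ell^1$ norm at most $64p^2$. There are at most $(2D+1)^{64p^2}$ such vectors. A greedy procedure therefore colours $\mathbb Z^D$ with at most that many colours, so that distinct points of the same colour are at distance more than $8p$. Put $\bar n=n/D$ and $\eta=1/(\bar n\ln^2n)$. For each colour $j$ and each integer $q\in[0,2n]$, let
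\[
S_{j,q}=\operatorname{conv}\big\{\eta v:\ v\in\mathbb Z^D,\ |v|^2=q,\ v\text{ has colour }j\big\},
\]
discarding the empty sets. These models are bounded by $\eta\sqrt{2n}\le1$. One of them is $\{0\}$, so $\inf_m\ell_m=b^2$.

\emph{One model has zero penalty.} Let $N_\lambda$ be the number of observations in $I_\lambda$, and let $Z_\lambda=\sum_{X_i\in I_\lambda}Y_i$. By the variance bound in the previous proof and Bernstein's inequality, with probability tending to one,
\[
n/2\le|Z|^2\le2n,\qquad\max_\lambda\max\big(|Z_\lambda|,|N_\lambda-\bar n|\big)\le\sqrt{\bar n}\,\ln^{2/3}n .
\]
On this event, let $m$ be the model for which $j$ is the colour of $Z$ and $q=|Z|^2$. Delete any set of at most $p$ observations. The statistics become $N'$ and $Z-d$, with $\max_\lambda|N'_\lambda-N_\lambda|\le p$ and $|d|\le p$. The estimator minimizes over $S_m$ the strictly convex function $F(t)=\sum_\lambda N'_\lambda t_\lambda^2-2\langle Z-d,t\rangle$. We have
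\[
-\tfrac12\nabla F(\eta Z)=(1-\eta\bar n)Z-d-y,\qquad\text{where }y_\lambda=\eta(N'_\lambda-\bar n)Z_\lambda .
\]
For large $n$, $\eta\bar n\le1/2$ and $\max_\lambda|y_\lambda|\le2\ln^{-2/3}n\le1/8$.

Let $\eta(Z+u)$ be any other generating point of $S_m$. Since $|Z+u|=|Z|$, we have $\langle Z,u\rangle=-|u|^2/2$. Since $|u|>8p$, we have $|\langle d,u\rangle|<|u|^2/8$. Since $u$ has integer entries, $|\langle y,u\rangle|\le\sum_\lambda|u_\lambda|/8\le|u|^2/8$. Therefore $\langle\nabla F(\eta Z),u\rangle>0$, and $\eta Z$ is the unique minimizer of $F$ over $S_m$. So $\sh_m^W=\sh_m=\eta Z$ for every value of $W$, and $\pen_0(m)=\pen_{\rm CV}(m)=0$.

\emph{The selected model overfits.} For large $n$, $\eta N_\lambda\le1$ for all $\lambda$. Hence
\[
\crit(m)-1=\frac1n\Big(\eta^2\sum_\lambda N_\lambda Z_\lambda^2-2\eta|Z|^2\Big)\le-\frac{\eta|Z|^2}n .
\]
All penalties are nonnegative by Lemma~\ref{le.stab}. Thus $t=\sh_{\mh}$ satisfies
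\[
-\frac{2|Z|\,|t|}n\le P_n\gamma(t)-1\le-\frac{\eta|Z|^2}n .
\]
It follows that $|t|\ge\eta|Z|/2$, and $\ell_{\mh}\ge\eta^2n/(8D)=b^2\ln(n)/8$.
\end{proof}

\subsection*{On the choice of the weights}

In both counterexamples, the fault lies with the weights alone. On the family of Theorem~\ref{th.large}, case~2 of Theorem~\ref{th.convex} gives asymptotic optimality whenever $\ln^2n\ll p\ll n$. On the family of Theorem~\ref{th.small}, it does so for leave-$p'$-out weights whenever $\ln^{14}n\le p'\le n/\ln^{14}n$ (take $\delta=\ln^{-11/2}n$). For convex models, one should therefore leave out many points, but a vanishing fraction of the sample. Theorems \ref{th.large} and~\ref{th.small} allow $C$ to depend on the data, so the slope heuristics suggested in \cite{A07} cannot repair the other choices.

Three questions remain open. We have not located the threshold between bounded and polylogarithmic $p$. We do not treat weights of small variance that are not of subsampling type. Finally, we do not claim that the remainder in case~1 of Theorem~\ref{th.convex} is optimal.

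\end{document}
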